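# Short Proofs of the Minimax Bounds for Property Testing in Ising Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neykov and Liu proved two principal lower bounds for testing graph properties of a zero-field Ising model. The first concerns ferromagnets and rests on graph packings and Dobrushin's comparison theorem. The second allows interactions of both signs and rests on a delicate monotonicity theorem for antiferromagnetic partition functions. We give short, self-contained proofs of both that use none of these tools. For ferromagnets we sum covariances over all candidate edges at once. For general models we bound the marginals of the antiferromagnetic Curie-Weiss model directly, using that the square of the total spin is non-negative. Both theorems come out stronger. In the first, a packing number is replaced by a cardinality. In the second, one of the two conditions on the sample size is removed.

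**Keywords:** Ising models, minimax testing, graph properties, antiferromagnetic Curie-Weiss model, second moment method.

## 1. Introduction

An Ising model describes binary variables whose pairwise interactions form a graph. Often one needs only a single fact about this graph, for instance whether it is connected. Neykov and Liu (2019), cited below as NL, studied how many observations such a question requires. This paper simplifies the proofs of their impossibility theorems.

Let $G=([d],E)$ be a graph with edge signs $w_{uv}\in\{\pm1\}$, and let $\theta\ge0$ be the inverse temperature. The zero-field Ising model is the law on $\{\pm1\}^d$ given by
$$
\mathbb P_{\theta,G,w}(x)\propto\exp\Big(\theta\sum_{\{u,v\}\in E}w_{uv}x_ux_v\Big).\tag{1.1}
$$
It is a *ferromagnet* if all signs are $+1$. Given a graph property $\mathcal P$ with values in $\{0,1\}$ and $n$ independent observations from (1.1), the task is to test
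$$
\mathbf H_0:\mathcal P(G)=0\quad\text{versus}\quad\mathbf H_1:\mathcal P(G)=1.
$$
The two theorems treated here identify two obstructions.

**A hidden edge.** Suppose that many different edges can each turn a null graph into an alternative graph. In a ferromagnet with small $\theta$, no test can tell whether one of them has been added (NL, Theorem 2.4 and its general form, Theorem B.1).

**A hidden antiferromagnetic clique.** Suppose that an $s$-clique has the property, where $s\ll\sqrt d$. If negative interactions are allowed, testing needs at least of the order of $s\log(d/s)/\log s$ observations, whatever the value of $\theta$ (NL, Theorem 4.1).

### 1.1. Summary of Contributions

Our first contribution is a proof of the hidden edge bound without packings (Theorem 2.1). NL keep only candidate edges that are far apart, and use Dobrushin's theorem to show that any two of them are nearly uncorrelated. We observe that the $\chi^2$-divergence is at most a *linear* function of the positive parts of the covariances, so only their sum matters. Two short counting arguments bound this sum.

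Our second contribution is a proof of the hidden clique bound that handles each temperature directly (Theorem 3.1). NL first show that $\theta=\infty$ is the worst case (their Theorem D.1). This takes an interpolation, a correlation inequality, and a stochastic domination proved by a five-case matching of lattice points in two ellipses. Binomial estimates and negative association then finish their argument. We replace all of this by one pointwise bound on marginals (Lemma 5.1) and a geometric series.

### 1.2. Related Work

The testing framework and both families of alternatives are due to NL, who adapted the notion of a divider from Neykov, Lu and Liu (2019). Our formula (4.1) is a form of the identity behind their edge addition lemma. The second moment method is classical; see Addario-Berry et al. (2010) for its use with random overlaps. Later lower bounds for other structural tests were given by Cao, Neykov and Liu (2018), who apply the high temperature expansion with an empty null graph, and by Gangrade, Nazer and Saligrama (2020). We know of no proofs of the two theorems other than those of NL.

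The inequalities in Lemma 4.1 are classical, and we prove them only for completeness. The two-point bound goes back to Fisher (1967), and we derive it by a recursion in the style of Simon (1980). The four-point bound is due to Lebowitz (1974). Our proof of it is the switching argument of Griffiths, Hurst and Sherman (1970) and Aizenman (1982). Combining the two bounds is standard in statistical mechanics. Bhattacharya, Mukherjee and Ray (2021) use related inequalities to test for external fields.

For even $s$ and $\theta=\infty$, Lemma 5.1 compares sampling with and without replacement, in the spirit of Diaconis and Freedman (1980). Its key step is the familiar fact that $m$ exchangeable variables have correlation at least $-1/(m-1)$. Pairs of opposite spins, which appear in that step, also underlie the representation of this model by van den Berg and Gandolfi (2012). We do not need that representation.

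### 1.3. Notation

We write $[d]=\{1,\dots,d\}$ and $X_A=\prod_{u\in A}X_u$. Edges are two-element sets, $\triangle$ is symmetric difference, and $\mathrm e$ is Euler's number. Limits are taken as $n\to\infty$, and all parameters other than the constants $c$ and $\varepsilon$ may depend on $n$. Results of NL are numbered as in the arXiv version.

The *minimax risk* over a class of models is
$$
\inf_\psi\Big[\sup_{\mathbf H_0}\mathbb P^{\otimes n}(\psi=1)+\sup_{\mathbf H_1}\mathbb P^{\otimes n}(\psi=0)\Big],
$$
where $\psi$ ranges over all tests. It is at most $1$. We denote it by $R_n(\mathcal P,\theta)$ for ferromagnets, and by $R_n(\mathcal P,\mathcal R_s,\theta)$ for models with arbitrary signs and maximum degree at most $s$.

For a null model $\mathbb P_0$ and a finite family $(\mathbb P_a)_{a\in\mathcal A}$ of alternatives, put
$$
L_a=\frac{\mathbb P_a}{\mathbb P_0},\qquad \rho(a,b)=\mathbb E_0[L_aL_b],\qquad D=\frac1{|\mathcal A|^2}\sum_{a,b\in\mathcal A}\rho(a,b)^n-1.
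$$
If $L$ is the likelihood ratio of the uniform mixture of the $\mathbb P_a^{\otimes n}$ to $\mathbb P_0^{\otimes n}$, then $D=\mathbb E_0(L-1)^2$. The two error probabilities of any test between these laws sum to at least $1-\frac12\mathbb E_0|L-1|$. The Cauchy-Schwarz inequality gives Le Cam's bound
$$
R_n\ge1-\tfrac12\sqrt D.\tag{1.2}
$$

### 1.4. Organization

Sections 2 and 3 state the results for ferromagnets and for general models, and show that they contain those of NL. The proofs are in Sections 4 and 5, which can be read independently. Section 6 is a brief discussion.

## 2. Bounds for Ferromagnets

### 2.1. General Results

Let $G_0=([d],E_0)$ satisfy $\mathcal P(G_0)=0$. Following NL, a non-empty edge set $\mathcal C$ is a *divider with null base* $G_0$ if adding any single $e\in\mathcal C$ to $G_0$ produces a graph $G_e$ with $\mathcal P(G_e)=1$. In particular, $\mathcal C$ is disjoint from $E_0$.

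**Theorem 2.1 (Hidden Edge Lower Bound).** *Let $\mathcal C$ be a divider with null base $G_0$. Let $\Delta$ be the maximum degree of $G_0$, and let $t=\tanh\theta$. If $\Delta t<1$, then*
$$
R_n(\mathcal P,\theta)\ge1-\frac{(1+t^2)^{n/2}}{2(1-\Delta t)\sqrt{|\mathcal C|}}.\tag{2.1}
$$
*In particular, $R_n(\mathcal P,\theta)\to1$ if $|\mathcal C|\to\infty$ and, for some constants $c,\varepsilon\in(0,1)$,*
$$
\theta\le(1-\varepsilon)\sqrt{\frac{\log|\mathcal C|}{n}}\qquad\text{and}\qquad\Delta\tanh\theta\le c.\tag{2.2}
$$

Theorem B.1 of NL reaches the same conclusion when $|\mathcal C|\to\infty$ and
$$
\theta\le(1-\varepsilon)\sqrt{\frac{\log N}{n}}\qquad\text{and}\qquad(\Delta+1)\tanh\theta\le c.
$$
Here $N$ is the largest size of a subset of $\mathcal C$ whose edges are pairwise at distance at least $(\varepsilon-1/\log c)\log\log|\mathcal C|$ in $G_0$. Their Theorem 2.4 is the case $\varepsilon=1/2$, $c=\mathrm e^{-2}$. Since $N\le|\mathcal C|$, Theorem 2.1 contains both.

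### 2.2. An Example

Applications also become shorter, because there is no packing to construct.

**Example 2.2 (Connectivity).** Let $G_0$ consist of two disjoint paths with $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ vertices. The $\lfloor d^2/4\rfloor$ pairs joining the two paths form a divider for connectivity. By (2.1), the risk tends to $1$ if $d\to\infty$, $\theta\le(1-\varepsilon)\sqrt{2\log d/n}$ and $2\tanh\theta\le c<1$.

## 3. Results for General Models

We now allow negative interactions. For $V\subseteq[d]$, let $G_V$ be the graph on $[d]$ whose edges are all the pairs inside $V$. Thus $G_\varnothing$ is the empty graph.

**Theorem 3.1 (Hidden Clique Lower Bound).** *Let $s\ge2$. Suppose that $\mathcal P(G_\varnothing)=0$, and that $\mathcal P(G_V)=1$ whenever $|V|=s$. Assume that for some constant $\varepsilon>0$,*
$$
\frac{s\log(d/s)}{n\log\sqrt{2s}}\ge1+\varepsilon.\tag{3.1}
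$$
*Put $\eta=4\mathrm e\,(s^2/d)^{\varepsilon/(1+\varepsilon)}$. If $\eta<1$, then*
$$
\inf_{\theta\ge0}R_n(\mathcal P,\mathcal R_s,\theta)\ge1-\frac12\sqrt{\frac{\eta}{1-\eta}}.
$$
*In particular, the left side tends to $1$ if $s=o(\sqrt d)$.*

Theorem 4.1 of NL concerns *strongly monotone* properties, meaning those that pass from any subgraph, spanning or not, to the whole graph. It assumes that $\mathcal P$ fails on the empty graph and holds on the $s$-clique, so that $\mathcal P(G_V)=1$ for $|V|=s$. It further assumes $s=o(\sqrt d)$ and
$$
\frac{s\log(d/s^2)}{n}>2+\varepsilon,\qquad\frac{s\log(d/(2s))}{n\log\sqrt{2s}}\ge1+\varepsilon.
$$
The second inequality implies (3.1). Hence Theorem 3.1 contains their theorem, and the first inequality is not needed.

**Remark 3.2.** The last step of the arXiv proof in NL bounds the probability that two random $s$-sets share at least $s/2$ points by $(2s/d)^s$. This estimate does not hold as printed: for $s=2$ the probability is about $4/d$. The summation in Section 5 avoids it and confirms the theorem with its stated constants.

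**Remark 3.3.** For detecting the clique, the constant in (3.1) is optimal when $s\to\infty$ and $s=o(\sqrt d)$. Reject the empty graph if some $s$-set has spin sum in $\{-1,0,1\}$ in every observation. The type I error is at most $(\mathrm ed/s)^s(2/\sqrt s)^n$, which tends to $0$ if the left side of (3.1) is at most $1-\varepsilon$. Against an antiferromagnetic $s$-clique, the type II error tends to $0$ if $\theta$ grows fast enough.

## 4. Proofs from Section 2

Let $\mathbb P_0$ be the ferromagnet on $G_0$. Write $m_{uv}=\mathbb E_0X_uX_v$, so that $m_{uu}=1$. We state the required inequalities first and prove them after the theorem.

**Lemma 4.1 (Correlation Bounds).** *Suppose that $\Delta t<1$. Then:*

*(i) $\mathbb E_0X_A\ge0$ for all $A\subseteq[d]$;*

*(ii) $\sum_{k\in[d]} m_{uk}\le(1-\Delta t)^{-1}$ for all $u$;*

*(iii) $\operatorname{Cov}_0(X_uX_v,X_kX_\ell)\le m_{uk}m_{v\ell}+m_{u\ell}m_{vk}$ whenever $u\ne v$ and $k\ne\ell$.*

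*Proof of Theorem 2.1.* Take as alternatives the ferromagnets on $G_e$ for all $e\in\mathcal C$. Since $\exp(\theta X_e)=\cosh\theta\,(1+tX_e)$, we have $L_e=(1+tX_e)/(1+t\,\mathbb E_0X_e)$. Let $c_{ef}\in[0,1]$ be the positive part of $\operatorname{Cov}_0(X_e,X_f)$. By (i),
$$
0\le\rho(e,f)=1+\frac{t^2\operatorname{Cov}_0(X_e,X_f)}{(1+t\,\mathbb E_0X_e)(1+t\,\mathbb E_0X_f)}\le1+t^2c_{ef}.\tag{4.1}
$$
Expanding the $n$th power and using $c_{ef}^j\le c_{ef}$ for $j\ge1$ gives
$$
\rho(e,f)^n-1\le(1+t^2)^nc_{ef}.\tag{4.2}
$$
For each $e=\{u,v\}$, parts (i)–(iii) give
$$
\sum_{f\in\mathcal C}c_{ef}\le\sum_{k,\ell\in[d]}m_{uk}m_{v\ell}\le(1-\Delta t)^{-2}.
$$
Therefore $D\le(1+t^2)^n(1-\Delta t)^{-2}/|\mathcal C|$, and (1.2) yields (2.1). Under (2.2) we have $(1+t^2)^n\le\exp(n\theta^2)\le|\mathcal C|^{1-\varepsilon}$, which proves the last claim. ∎

*Proof of Lemma 4.1.* For $F\subseteq E_0$, let $\partial F$ be the set of vertices of odd degree in $F$. Expand $\prod_{e\in E_0}(1+tx_e)$, multiply by $x_A$ and sum over $x$. Only the terms with $\partial F=A$ survive, so
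$$
\mathbb E_0X_A=\frac{W(A)}{W(\varnothing)},\qquad\text{where }W(A)=\sum_{F\subseteq E_0:\ \partial F=A}t^{|F|}.
$$
This proves (i).

For (ii), let $k\ne u$. Every $F$ with $\partial F=\{u,k\}$ contains an edge $\{u,w\}$, and deleting it leaves a set $F'$ with $\partial F'=\{w\}\triangle\{k\}$. Hence
$$
m_{uk}\le t\sum_{w:\,\{u,w\}\in E_0}m_{wk}.
$$
Summing over $k\ne u$ shows that $M=\max_u\sum_km_{uk}$ satisfies $M\le1+\Delta tM$.

For (iii), suppose first that the two pairs share a vertex, say $u=k$. By (i), the covariance is at most $\mathbb E_0X_vX_\ell=m_{uk}m_{v\ell}$, which suffices.

Otherwise let $A=\{u,v,k,\ell\}$. Every component of a graph has an even number of odd-degree vertices. So for each $H\subseteq E_0$ with $\partial H=A$ we can fix a path $\pi(H)\subseteq H$ from $u$ to another vertex of $A$. Given $F,F'\subseteq E_0$ with $\partial F=A$ and $\partial F'=\varnothing$, put $\pi=\pi(F\triangle F')$ and map
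$$
(F,F')\mapsto(F\triangle\pi,\ F'\triangle\pi).
$$
This moves each edge of $\pi$ from one set to the other, so it preserves $|F|+|F'|$ and $F\triangle F'$. In particular $\pi$ can be recovered from the image, and the map is injective. If $\pi$ ends at $w$, the odd-degree sets of the image are $A\setminus\{u,w\}$ and $\{u,w\}$. Consequently
$$
W(A)W(\varnothing)\le\sum_{w\in\{v,k,\ell\}}W(A\setminus\{u,w\})\,W(\{u,w\}).
$$
Dividing by $W(\varnothing)^2$ and subtracting the term $w=v$ gives (iii). ∎

## 5. Proofs from Section 3

Put $g(h)=\exp(-\theta h^2/2)$. For $s$ spins we have $2\sum_{u<v}x_ux_v=(\sum_ux_u)^2-s$. So the model on an $s$-clique with all signs equal to $-1$, the antiferromagnetic Curie-Weiss model, is
$$
\mu(x)\propto g(x_1+\dots+x_s).
$$
We need only the following fact about it.

**Lemma 5.1 (Curie-Weiss Marginals).** *For every $\theta\ge0$ and $1\le k\le s$, the $\mu$-probability that $k$ given spins take given values is at most $2^{-k}B_k$, where*
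$$
B_k=\Big(1-\frac ks+\frac{k}{2s^2}\Big)^{-1/2}.
$$

*Proof of Theorem 3.1.* Let $\mathbb P_0$ be the uniform law, whose graph is $G_\varnothing$. For each $s$-set $V$, let $\mathbb P_V$ be the model on $G_V$ with all signs $-1$. These alternatives have maximum degree $s-1$.

Let $I=V\cap V'$ and $k=|I|$. Under $\mathbb P_0$, the variables $L_V$ and $L_{V'}$ are independent given the spins in $I$. Given that these spins equal $y$, both have mean $2^kp(y)$, where $p$ is the $k$-spin marginal of $\mu$. Thus $\rho(V,V')=1$ if $k=0$. For $k\ge1$, Lemma 5.1 gives
$$
\rho(V,V')=2^k\sum_yp(y)^2\le2^k\max_yp(y)\le B_k.\tag{5.1}
$$

Next, $q_k=B_k^{2s/k}$ satisfies
$$
1\le q_k\le\min(2s,4k).\tag{5.2}
$$
The lower bound is clear. With $r=k/s$, the weighted arithmetic-geometric mean inequality gives $B_k^{-2}=(1-r)+r/(2s)\ge(2s)^{-r}$. Hence $q_k\le2s$, which settles the case $k\ge s/2$. If $k<s/2$, then $B_k^{-2}\ge1-r\ge4^{-r}$, so also $q_k\le4$.

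Let $\lambda=d/s^2$, which exceeds $1$ because $\eta<1$, and let $\gamma=1/(1+\varepsilon)$. Condition (3.1) says that $(2s)^{n/(2s)}\le(s\lambda)^\gamma$. By (5.2) we can write $q_k=(2s)^\beta$ with $\beta\in[0,1]$, and then
$$
B_k^{n/k}=q_k^{n/(2s)}\le(s\lambda)^{\beta\gamma}\le q_k\lambda^\gamma\le4k\lambda^\gamma.\tag{5.3}
$$

Finally, let $V$ and $V'$ be independent uniform $s$-sets. A union bound over the $k$-subsets of $V$ shows that $|V\cap V'|=k$ has probability at most
$$
\binom sk\Big(\frac sd\Big)^k\le\Big(\frac{\mathrm e}{k\lambda}\Big)^k.
$$
Together with (5.1) and (5.3), this gives, for every $\theta\ge0$,
$$
D\le\sum_{k=1}^s\Big(\frac{\mathrm e}{k\lambda}\Big)^k(4k\lambda^\gamma)^k=\sum_{k=1}^s\eta^k\le\frac\eta{1-\eta}.
$$
The theorem follows from (1.2). ∎

*Proof of Lemma 5.1.* Let $S_m=\xi_1+\dots+\xi_m$ be a sum of independent uniform signs, and put $z_m(h)=\mathbb E\,g(h+S_m)$. If the $k$ prescribed values have sum $h$, the probability in question is
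$$
2^{-k}\,\frac{z_{s-k}(h)}{z_s(0)}.
$$

**Step 1: balanced values are the most likely.** Each $z_m$ is an even function, and
$$
z_{m+1}(h)=\tfrac12\big(z_m(h-1)+z_m(h+1)\big).
$$
We claim that $z_m(h)\ge z_m(h+2)$ for all integers $h\ge-1$. This holds for $z_0=g$. In the induction step, the case $h=-1$ is evenness, and the cases $h\ge0$ follow from the recursion.

The sum of $k$ signs has the parity of $k$. So $z_{s-k}(h)$ is at most $z_{s-k}(0)$ for even $k$, and at most $z_{s-k}(1)=z_{s-k+1}(0)$ for odd $k$. In both cases,
$$
z_{s-k}(h)\le z_{s-2j}(0),\qquad j=\lfloor k/2\rfloor.\tag{5.4}
$$

**Step 2: removing two spins costs little.** Let $m\ge2$. The factor $1-\xi_1\xi_2$ is $2$ when $\xi_1$ and $\xi_2$ cancel, and $0$ otherwise. Hence $\mathbb E[(1-\xi_1\xi_2)g(S_m)]=z_{m-2}(0)$. Since $S_m^2=m^2-\sum_{u\ne v}(1-\xi_u\xi_v)$, with the sum over ordered pairs,
$$
0\le\mathbb E\big[S_m^2\,g(S_m)\big]=m^2z_m(0)-m(m-1)z_{m-2}(0).
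$$
That is, $z_{m-2}(0)/z_m(0)\le m/(m-1)$.

**Step 3: the product telescopes.** Put $a=s/(2s-1)$. For $2\le m\le s$,
$$
\Big(\frac m{m-1}\Big)^2\le\frac{m+a}{m+a-2},
$$
because $(m-1)^2(m+a)-m^2(m+a-2)=(s-m)/(2s-1)\ge0$. Multiplying over $m=s,s-2,\dots,s-2j+2$ gives
$$
\Big(\frac{z_{s-2j}(0)}{z_s(0)}\Big)^2\le\frac{s+a}{s+a-2j}\le\frac{s+a}{s+a-k}=B_k^2,
$$
where the last equality uses $s+a=2s^2/(2s-1)$. With (5.4), this proves the lemma. ∎

## 6. Discussion

Both proofs are short because the second moment method needs less than the original arguments supply. For ferromagnets, (4.2) shows that summable covariances suffice, so distances in the graph play no role. For general models, (5.1) shows that a pointwise bound on one marginal suffices, so two interacting cliques never have to be analyzed together. We therefore bypass, and do not reprove, the monotonicity theorem of NL. Their low temperature bounds and their testing algorithms are separate results that we have not revisited.

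The proof of Lemma 5.1 uses only that $g$ is positive, even and non-increasing on $[0,\infty)$. The same detection bound therefore holds for any such penalty on the total spin of a hidden set. Remark 3.3 settles the constant for the detection problem only. A particular graph property may require more observations than (3.1) indicates.
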